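\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremX}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\D}{\Delta}
\newcommand{\T}{\mathbb T}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\Zp}{\mathbb Z_{\geqslant0}}
\newcommand{\hX}{\widehat X}
\renewcommand{\P}{{\mathbb P}}

\begin{document}

\title[A short proof of Bazhov's theorem]{A short proof of Bazhov's theorem on\\ orbits in a complete toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

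\begin{abstract}
Bazhov proved that the orbits of the connected automorphism group of a complete toric variety are classified by certain monoids of divisor classes. We give a short proof which needs no description of this group. In total coordinates, a single shear moves the base point of a torus orbit to a point that depends only on the monoid.
\end{abstract}

\maketitle

\section{Introduction}

A normal variety $X$ is called toric if an algebraic torus $\T$ acts on it effectively with a dense orbit. Such an action has finitely many orbits and finitely many invariant prime divisors $D_1,\ldots,D_r$.

When $X$ is complete, the identity component $\Aut^0(X)$ of its automorphism group is an algebraic group containing $\T$. Its structure was determined by Demazure \cite{Dem} for smooth $X$, by Cox \cite{Cox} for simplicial $X$, and by B\"uhler \cite{Buh} in general. Its orbits arise by merging $\T$-orbits, and Bazhov found which $\T$-orbits merge. His answer uses the monoid
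$$
\Gamma(\OO)=\sum_{i:\ \OO\not\subset D_i}\Zp[D_i]\ \subset\ \Cl(X)
$$
attached to a $\T$-orbit $\OO$.

\begin{theoremX}[{\cite[Theorem 1]{Ba}}]
\label{main_th}
Two $\T$-orbits $\OO$, $\OO'$ of a complete toric variety $X$ are contained in one $\Aut^0(X)$-orbit exactly when
$$
\Gamma(\OO)=\Gamma(\OO').
$$
\end{theoremX}

The proof in \cite{Ba} rests on two earlier results: $\Aut^0(X)$ is generated by $\T$ and root subgroups, and a non-trivial orbit of a root subgroup joins two $\T$-orbits which can be read off from the fan \cite{AKZ}. One then links two cones by a chain, changing one ray at a time, and shows that the chain stays in the fan. Chernov and Rolgin \cite{CR} have recently proved the analogous theorem for smooth complete toroidal spherical varieties. They also proceed ray by ray, with a root subgroup for each step. Arzhantsev and Shakhmatov \cite{AS} give short proofs of the basic facts on root subgroups by means of Cox rings.

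Our proof uses neither of these two results and has no chain of cones. We present $X$ as a quotient of an open set $\hX\subset\Bbbk^r$. An explicit shear of $\Bbbk^r$ takes a point over $\OO$ to the indicator vector of the set $\{i:[D_i]\in\Gamma(\OO)\}$. This vector depends only on the monoid, and completeness of $X$ forces the shear to preserve $\hX$. We never need to know in which $\T$-orbit we arrive, so singular, non-simplicial and non-projective varieties require no extra care.

Several ingredients have appeared before. Our shear is a product of commuting root automorphisms in the form given by Cox \cite[\S4]{Cox}. That such maps preserve $\hX$ is part of the known structure theory, see \cite[\S4]{Cox} and \cite[Section 4.2]{ADHL}; Lemma~\ref{descent} obtains it directly from the definition of completeness. The complement of the above set of indices occurs in \cite[proof of Theorem 3.6]{Ba}. For the invariance of the monoid we follow a known route, which is to describe $\Gamma(\OO)$ without reference to the torus. This is done in \cite{CR} in the smooth case, and related arguments appear in \cite{AB}, \cite{AS} and \cite[Proposition 8.5]{AZ}. We prove all that we use, apart from the standard facts recalled in Section~\ref{prelim}.

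The proof of Theorem~\ref{main_th} consists of Lemmas \ref{intrinsic}, \ref{trivial}, \ref{descent} and~\ref{shear}. Afterwards we deduce from the same lemmas the other theorems of \cite{Ba}, which concern orbit closures, $\Aut(X)$-orbits and homogeneous varieties. The last of them no longer depends on Nill's theorem on semisimple roots \cite[Theorem 3.18]{Nill}.

As in \cite{Ba}, we work over an algebraically closed field $\Bbbk$ of characteristic zero.

\section{Preliminaries}
\label{prelim}

Throughout, $X$ is a complete toric variety with fan $\D$, and $M$ is the character lattice of $\T$. The divisor $D_i$ corresponds to a ray of $\D$ with primitive generator $v_i$. A cone $\sigma\in\D$ corresponds to a $\T$-orbit $\OO_\sigma$, and we put
$$
J(\sigma)=\{j: v_j\notin\sigma\}=\{j:\OO_\sigma\not\subset D_j\}.
$$

\smallskip
{\bf Divisors.}
The classes $[D_i]$ generate $\Cl(X)$, and the relations among them are given by the divisors $\dv\chi^m=\sum_i\langle m,v_i\rangle D_i$, $m\in M$. For a $\T$-invariant Weil divisor $A$, the space $H^0(X,\OO_X(A))$ is spanned by the characters $\chi^m$ with $A+\dv\chi^m\geqslant0$. See \cite[Theorem 4.1.3 and Proposition 4.3.2]{CLS}.

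\begin{lemma}
\label{intrinsic}
For $x\in X$, the monoid $\Gamma(\T x)$ consists of the classes of all effective Weil divisors whose support avoids $x$.
\end{lemma}

\begin{proof}
By definition, $\Gamma(\T x)$ consists of the classes of the $\T$-invariant divisors of this kind. Let $D$ be any effective divisor avoiding $x$. Write $D=A+\dv f$ with $A$ invariant. Then $f=\sum c_m\chi^m$, where each of the invariant divisors
$$
A_m=A+\dv\chi^m=D+\dv(\chi^m/f)
$$
is effective. Near $x$ we have $A_m=\dv(\chi^m/f)$, so the functions $\chi^m/f$ are regular at $x$ by normality. Since $\sum c_m\chi^m/f=1$, one of them does not vanish at $x$. The corresponding $A_m$ avoids $x$ and has class $[D]$.
\end{proof}

{\bf The automorphism group.}
As for any complete variety, $\Aut^0(X)$ is a connected algebraic group and a normal subgroup of $\Aut(X)$. It contains the image of every connected algebraic group acting on $X$, see \cite{MO}. Theorem~\ref{main_th} requires no other information about it.

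\begin{lemma}
\label{trivial}
The group $\Aut^0(X)$ acts trivially on $\Cl(X)$.
\end{lemma}

\begin{proof}
For $n\geqslant1$ the map $g\mapsto g^n$ has invertible differential at the identity. So the $n$-th powers contain a dense open subset of $\Aut^0(X)$ and therefore generate it. Hence every homomorphism from $\Aut^0(X)$ to a finite group is trivial. As $\Cl(X)$ is finitely generated, the groups $\Cl(X)/\ell\,\Cl(X)$, $\ell\geqslant1$, are finite, so the action on each of them is trivial. It remains to note that $\bigcap_{\ell}\ell\,\Cl(X)=0$.
\end{proof}

{\bf Total coordinates.}
Grade $\Bbbk[x_1,\ldots,x_r]$ by $\deg x_i=[D_i]$. Equivalently, let $a\in H=\Hom(\Cl(X),\Bbbk^\times)$ act on $\Bbbk^r$ by multiplying the $i$-th coordinate by $a([D_i])$. Write $\supp z$ for the set of indices of the non-zero coordinates of $z\in\Bbbk^r$, and consider the open $H$-invariant set
$$
\hX=\{z\in\Bbbk^r:\ \supp z\supset J(\sigma)\mbox{ for some }\sigma\in\D\}.
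$$
The lattice map sending the $i$-th basis vector of $\mathbb Z^r$ to $v_i$ defines a toric morphism $\pi:\hX\to X$, which is a good quotient by $H$; see \cite[Theorem 5.1.11]{CLS} or \cite[Section 2.1.3]{ADHL}. Consequently $\mathrm{id}\times\pi:\Bbbk\times\hX\to\Bbbk\times X$ is a good quotient too. A good quotient is surjective, it maps closed invariant sets to closed sets, and every invariant morphism factors through it \cite[Theorem 5.0.6]{CLS}.

For $J\subset\{1,\ldots,r\}$, let $z_J\in\Bbbk^r$ have coordinates $1$ on $J$ and $0$ elsewhere. Then
\begin{equation}
\label{base}
\pi(z_{J(\sigma)})\in\OO_\sigma\quad\mbox{for every }\sigma\in\D.
\end{equation}
Indeed, $\pi(z_{J(\sigma)})$ is the limit at zero of the one-parameter subgroup $\sum_{v_i\in\sigma}v_i$, which lies in the relative interior of $\sigma$.

\section{Main results}
\label{main}

\begin{lemma}
\label{descent}
Let $(g_t)_{t\in\Bbbk}$ be a $\Ga$-action on $\Bbbk^r$ commuting with $H$. Then it preserves $\hX$ and descends to a $\Ga$-action on $X$.
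\end{lemma}

\begin{proof}
The set $\{(t,z)\in\Bbbk\times\hX: g_t(z)\notin\hX\}$ is closed and $H$-invariant, so its image in $\Bbbk\times X$ is closed. Since $X$ is complete, the projection of this image to $\Bbbk$, namely
$$
F=\{t\in\Bbbk:\ g_t(\hX)\not\subset\hX\},
$$
is closed as well. It does not contain $0$, so it is finite. Thus any $t\in\Bbbk$ equals $t'+t''$ with $t',t''\notin F$, and $g_t=g_{t'}g_{t''}$ maps $\hX$ into itself. Finally, the $H$-invariant morphism $(t,z)\mapsto\pi(g_t(z))$ factors through a morphism $\Bbbk\times X\to X$, which is an action because $\pi$ is surjective.
\end{proof}

For $J\subset\{1,\ldots,r\}$ put
$$
\Gamma(J)=\sum_{j\in J}\Zp[D_j],\qquad \overline J=\{i:[D_i]\in\Gamma(J)\}\supset J.
$$
Thus $\Gamma(J(\sigma))=\Gamma(\OO_\sigma)$, and $\overline J$ depends only on the monoid $\Gamma(J)$.

\begin{lemma}
\label{shear}
If one of the points $z_J$, $z_{\overline J}$ lies in $\hX$, then both do, and their images in $X$ belong to one $\Aut^0(X)$-orbit.
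\end{lemma}

\begin{proof}
For $i\in\overline J\smallsetminus J$ choose a monomial $h_i$ of degree $[D_i]$ in the variables $x_j$, $j\in J$. It exists by the definition of $\overline J$. Put $h_i=0$ for all other $i$, and let
$$
g_t(z)=z+t\,\bigl(h_1(z),\ldots,h_r(z)\bigr).
$$
This is a $\Ga$-action, because the $h_i$ involve only coordinates which are not moved. It commutes with $H$ by the choice of degrees, and $g_1(z_J)=z_{\overline J}$. Now apply Lemma~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_th}]
Let $\OO=\OO_\sigma$ and $J=J(\sigma)$. By (\ref{base}) and Lemma~\ref{shear}, the $\Aut^0(X)$-orbit containing $\OO$ passes through $\pi(z_{\overline J})$. This point depends only on $\Gamma(\OO)$. So $\T$-orbits with equal monoids are contained in one $\Aut^0(X)$-orbit.

Conversely, an element $g\in\Aut^0(X)$ maps the effective divisors avoiding $x$ bijectively to those avoiding $gx$, and it preserves their classes by Lemma~\ref{trivial}. Lemma~\ref{intrinsic} gives $\Gamma(\T x)=\Gamma(\T gx)$.
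\end{proof}

\begin{example}
For $X=\P(1,2,3)$ the variables have degrees $1,2,3$ in $\Cl(X)=\mathbb Z$. If $J=\{1\}$, then $\overline J=\{1,2,3\}$, and the shear
$$
(x_1,x_2,x_3)\mapsto(x_1,\ x_2+tx_1^2,\ x_3+tx_1^3)
$$
with $t=1$ takes $(1,0,0)$ to $(1,1,1)$. Every set containing $1$ has monoid $\Zp$, while $\{2,3\}$, $\{2\}$ and $\{3\}$ give three further monoids. So there are four $\Aut^0(X)$-orbits.
\end{example}

We turn to the remaining results of \cite{Ba}.

\begin{theorem}[{\cite[Theorem 3.6]{Ba}}]
For $\T$-orbits $\OO$ and $\OO'$, the inclusion $\overline{\Aut^0(X)\cdot\OO}\subset\overline{\Aut^0(X)\cdot\OO'}$ is equivalent to $\Gamma(\OO)\subset\Gamma(\OO')$.
\end{theorem}

\begin{proof}
Let $\OO=\OO_\sigma$, $\OO'=\OO_{\sigma'}$, $J=J(\sigma)$ and $K=J(\sigma')$. If the first inclusion holds, then the neighbourhood $X\smallsetminus\bigcup_{j\in J}D_j$ of $\OO$ contains a point $y\in\Aut^0(X)\cdot\OO'$. Hence $\Gamma(\OO)\subset\Gamma(\T y)=\Gamma(\OO')$.

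If the second holds, then $J\subset\overline K$, so $z_J$ lies in the closure of $(\Bbbk^\times)^r\cdot z_{\overline K}$. Therefore $\pi(z_J)\in\OO$ lies in the closure of $\T\cdot\pi(z_{\overline K})$. By Lemma~\ref{shear}, the latter $\T$-orbit is contained in $\Aut^0(X)\cdot\OO'$.
\end{proof}

Following \cite{Ba}, put $\Upsilon(\D)=\{\Gamma(\OO_\sigma):\sigma\in\D\}$. By Lemma~\ref{shear}, a point with support $J$ lies in $\hX$ exactly when $\overline J$ contains some $J(\sigma)$. In other words,
\begin{equation}
\label{hatX}
\hX=\{z\in\Bbbk^r:\ \Gamma(\supp z)\mbox{ contains a member of }\Upsilon(\D)\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.7]{Ba}}]
Two $\T$-orbits $\OO$, $\OO'$ are contained in one $\Aut(X)$-orbit exactly when there are an automorphism $\phi$ of $\Cl(X)$ and a permutation $f$ of $\{1,\ldots,r\}$ such that
$$
\phi(\Gamma(\OO))=\Gamma(\OO'),\qquad \phi(\Upsilon(\D))=\Upsilon(\D),
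$$
and $\phi([D_i])=[D_{f(i)}]$ for all $i$.
\end{theorem}

\begin{proof}
Suppose that $g\in\Aut(X)$ sends a point of $\OO$ into $\OO'$, and let $\phi$ be its action on $\Cl(X)$. The first two conditions follow from Lemma~\ref{intrinsic}. A torus acting effectively on $X$ has dimension at most $\dim X$, so $\T$ and $g\T g^{-1}$ are maximal tori of $\Aut^0(X)$. They are conjugate, hence $g'g$ normalizes $\T$ for some $g'\in\Aut^0(X)$. Then $g'g$ permutes the $D_i$, and it induces $\phi$ by Lemma~\ref{trivial}.

Conversely, given $\phi$ and $f$, let $p$ be the linear automorphism of $\Bbbk^r$ sending the $i$-th basis vector to the $f(i)$-th. It normalizes $H$ by the third condition. It preserves $\hX$ by the second condition and (\ref{hatX}). So it descends to an automorphism of $X$. For $\OO=\OO_\sigma$ and $J=J(\sigma)$, this automorphism sends $\pi(z_J)\in\OO$ to $\pi(z_{f(J)})$. Since $\Gamma(f(J))=\Gamma(\OO')$, Lemma~\ref{shear} places the last point in $\Aut^0(X)\cdot\OO'$.
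\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{Ba}}]
The complete toric varieties $X$ on which $\Aut(X)$ is transitive are precisely the products of projective spaces.
\end{theorem}

\begin{proof}
Such products are clearly homogeneous. Suppose that $\Aut(X)$ is transitive. Then $X$ is smooth. The $\Aut^0(X)$-orbits are permuted transitively and one of them is open, so all are open and there is only one. Hence $\Upsilon(\D)$ consists of a single monoid $\Gamma$.

For a maximal cone $\sigma$ the vectors $v_i\in\sigma$ form a lattice basis, so the classes $[D_j]$, $j\in J(\sigma)$, form a basis of $\Cl(X)$. They are the indecomposable elements $e_1,\ldots,e_s$ of $\Gamma$, so this basis does not depend on $\sigma$. Each $v_i$ lies outside some maximal cone, namely any one containing $-v_i$. Thus every $[D_i]$ is among $e_1,\ldots,e_s$. Grouping coordinates by degree gives $\Bbbk^r=V_1\oplus\ldots\oplus V_s$, where $H=(\Bbbk^\times)^s$ rescales the summands. By (\ref{hatX}) we have $\hX=\prod_l(V_l\smallsetminus\{0\})$, whence $X\cong\prod_l\P(V_l)$.
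\end{proof}

\begin{thebibliography}{99}
\bibitem{AB}
I.\,Arzhantsev, I.\,Bazhov: {\it On orbits of the automorphism group on an affine toric variety.} Cent. Eur. J. Math. {\bf 11} (2013), 1713--1724.
\bibitem{ADHL}
I.\,Arzhantsev, U.\,Derenthal, J.\,Hausen, A.\,Laface: {\it Cox rings.} Cambridge Studies in Advanced Math. {\bf 144}, Cambridge University Press, 2015.
\bibitem{AKZ}
I.\,Arzhantsev, K.\,Kuyumzhiyan, M.\,Zaidenberg: {\it Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity.} Sb. Math. {\bf 203} (2012), 923--949.
\bibitem{AS}
I.\,Arzhantsev, K.\,Shakhmatov: {\it Automorphisms of toric varieties and Gale duality.} {\tt arXiv:2609.09051} (2026).
\bibitem{AZ}
R.\,Avdeev, V.\,Zhgoon: {\it Connecting orbits in quasiaffine spherical varieties via $B$-root subgroups.} {\tt arXiv:2512.09906} (2025).
\bibitem{Ba}
I.\,Bazhov: {\it On orbits of the automorphism group on a complete toric variety.} Beitr. Algebra Geom. {\bf 54} (2013), 471--481; {\tt arXiv:1110.4275}.
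\bibitem{Buh}
D.\,B\"uhler: {\it Homogener Koordinatenring und Automorphismengruppe vollst\"andiger torischer Variet\"aten.} Diplomarbeit, University of Basel, 1996.
\bibitem{CR}
A.\,Chernov, K.\,Rolgin: {\it On orbits of the automorphism group of toroidal spherical varieties.} {\tt arXiv:2609.35683} (2026).
\bibitem{Cox}
D.\,Cox: {\it The homogeneous coordinate ring of a toric variety.} J. Algebraic Geom. {\bf 4} (1995), 17--50.
\bibitem{CLS}
D.\,Cox, J.\,Little, H.\,Schenck: {\it Toric varieties.} Graduate Studies in Math. {\bf 124}, AMS, Providence, RI, 2011.
\bibitem{Dem}
M.\,Demazure: {\it Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona.} Ann. Sci. \'Ecole Norm. Sup. {\bf 3} (1970), 507--588.
\bibitem{MO}
H.\,Matsumura, F.\,Oort: {\it Representability of group functors, and automorphisms of algebraic schemes.} Invent. Math. {\bf 4} (1967), 1--25.
\bibitem{Nill}
B.\,Nill: {\it Complete toric varieties with reductive automorphism group.} Math. Z. {\bf 252} (2006), 767--786.
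\end{thebibliography}
\end{document}
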